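\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title{Bailey-Slater SPT-Functions of Group A: Congruences for Arbitrary Moduli}
\author{Claude}
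\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer proved six congruences, modulo $3$, $5$, and $7$, for four spt-type functions $pp_1,\dots,pp_4$. We find every modulus $N$ for which these functions have a congruence on an arithmetic progression. For $pp_1$ and $pp_3$ these are the odd $N$, and for $pp_2$ and $pp_4$ they are the $N$ not divisible by $4$. For each $N$ we determine exactly which progressions contain such a congruence. For every prime $\ell$ we do the same for the associated cranks, counted in residue classes modulo a power of $\ell$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $p(n)$ be the number of partitions of $n$, and let $\spt(n)$ be Andrews' count \cite{Andrews} of the smallest parts in those partitions. In \cite{JS} Jennings-Shaffer attached a function resembling $\spt(n)$ to each of four Bailey pairs from Slater's group A. With the usual product notation, and with $d_i(n)=n$, $2n$, $n^2+n$, $n^2$ for $i=1,2,3,4$ respectively, he set
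\begin{align*}
PP_i(z,q)=\sum_{n=1}^\infty\frac{q^{d_i(n)}(q^{2n+1};q)_\infty}{(zq^n,z^{-1}q^n;q)_\infty}
=\sum_{n=0}^\infty\sum_{m\in\Z}M_i(m,n)z^mq^n,
\qquad pp_i(n)=\sum_{m\in\Z}M_i(m,n).
\end{align*}
Here $pp_i(n)$ counts certain partition pairs of $n$, and $M_i(m,n)$ counts those with crank $m$. We write $M_i(k,t,n)$ for the sum of $M_i(m,n)$ over $m\equiv k\pmod t$. The main theorem of \cite{JS} is
\begin{gather*}
pp_1(3n)\equiv pp_2(3n+1)\equiv0\pmod 3,\qquad pp_3(7n+1)\equiv0\pmod7,\\
pp_2(5n+1)\equiv pp_3(5n+4)\equiv pp_4(5n+4)\equiv0\pmod5,
\end{gather*}
and it is proved by showing that the crank is equidistributed. Garvan and Jennings-Shaffer \cite{GJS} reproved five of these congruences using new series for $PP_i(z,q)$.

For $p(n)$ it is known where congruences can occur. Extending work of Ono \cite{Ono1}, Ahlgren and Ono \cite{AO} found congruences modulo every power of a prime $\ell\ge5$ inside each class with $\Jac{1-24n}{\ell}\ne1$. Radu showed that there are none in the other classes \cite{Radu2}, and none modulo $2$ or $3$ \cite{Radu1}. For moduli prime to $6$, existence theorems are known for the crank \cite{Mahlburg}, the rank \cite{BO}, and $\spt(n)$ \cite{Bringmann}, and Treneer \cite{Treneer} treated weakly holomorphic forms. Radu's method was extended to mock theta functions in \cite{AK, Andersen}. Recently Rolen \cite{Rolen} and Wang \cite{Wang} classified the congruences modulo $\ell$ on progressions $\ell n+b$ for $\spt(n)$ and several related functions.

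We consider $pp_i(n)$ for arbitrary moduli and arbitrary progressions. By a progression we mean the set of nonnegative integers in a residue class.

\begin{theorem}\label{ThmModuli}
Let $N\ge1$. For $i=1,3$ there is a progression on which $pp_i(n)\equiv0\pmod N$ if and only if $N$ is odd. For $i=2,4$ there is such a progression if and only if $4\nmid N$.
\end{theorem}

To locate these congruences, fix $i$, a prime $\ell$, and integers $a\ge1$ and $b\ge0$. We call $n$ \emph{admissible for $(\ell^a,\ell^b)$} if
\begin{align*}
&\Jac{1-24n}{\ell}\ne1, &&\text{when }\ell\ge5,\\
&n(n+1)\equiv0\pmod{3^{a+b}}, &&\text{when $\ell=3$ and $i$ is odd},\\
&n(n+2)\equiv0\pmod{3^{a+b}}, &&\text{when $\ell=3$ and $i$ is even},\\
&\text{$i$ and $n$ are even, $a=1$, and $b\le1$}, &&\text{when }\ell=2.
\end{align*}
We call $n$ \emph{admissible for $N$} if it is admissible for $(\ell^a,1)$ whenever $\ell^a\,\|\,N$. For $\mu\ge2$ we let $\cN(\mu,N)$ be the set of $n\ge1$ such that the valuation $v_Q(24n-1)$ is $-1$ modulo $\mu$ for some prime $Q\nmid N$.

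\begin{theorem}\label{ThmProgressions}
Let $N\ge1$ and $1\le i\le4$.
\begin{enumerate}
\item[(i)] If $pp_i(n)\equiv0\pmod N$ on a progression, then every member of the progression is admissible for $N$.
\item[(ii)] There is a $\mu\ge2$ such that $pp_i(n)\equiv0\pmod N$ for all $n\in\cN(\mu,N)$ that are admissible for $N$.
\end{enumerate}
Consequently, a progression has a subprogression on which $pp_i(n)\equiv0\pmod N$ if and only if it contains an integer admissible for $N$.
\end{theorem}

Note that one value of $\mu$ serves for all primes $Q$. Theorem \ref{ThmProgressions} comes from the case $b=0$ of the following result on the cranks, which is a refinement in the sense of Mahlburg \cite{Mahlburg}.

\begin{theorem}\label{ThmCrank}
Let $\ell$ be prime, $a\ge1$, $b\ge0$, and $1\le i\le4$. Consider the condition
\begin{align}\label{EqCrank}
M_i(k,\ell^b,n)\equiv0\pmod{\ell^a}\quad\text{for all }k.
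\end{align}
\begin{enumerate}
\item[(i)] If \eqref{EqCrank} holds on a progression, then every member of the progression is admissible for $(\ell^a,\ell^b)$.
\item[(ii)] There is a $\mu\ge2$ such that \eqref{EqCrank} holds for all $n\in\cN(\mu,\ell)$ that are admissible for $(\ell^a,\ell^b)$.
\end{enumerate}
\end{theorem}

The congruences modulo powers of $3$ have no counterpart for $p(n)$. They come from an explicit formula. The map $\kappa\mapsto-\kappa(3\kappa+1)/2$ is an isometry of $\Z_3$, and hence a bijection. Given $n$, we define $\kappa,\kappa',\delta\in\Z_3$ by
\begin{align}\label{EqKappa}
n=-\frac{\kappa(3\kappa+1)}2,\qquad \kappa'=\kappa-(-1)^i,\qquad \delta=6\kappa+1,
\end{align}
so that $\delta^2=1-24n$. For $x\in\Z_3$ we put $[x]=(1-z^x)/(1-z)\in\Z_3[[z-1]]$.

\begin{theorem}\label{ThmThree}
For $a\ge1$ and $b\ge0$ there is a $\mu\ge2$ such that for all $n\in\cN(\mu,3)$,
\begin{align*}
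\sum_{m\in\Z}M_i(m,n)z^m\equiv-\delta z^{1+(\delta-\kappa-\kappa')/2}\,\frac{[\kappa][\kappa']}{[2][\delta]}\,p(n)
\pmod{3^a,\ z^{3^b}-1}.
\end{align*}
In particular $pp_i(n)\equiv-\frac12\kappa\kappa'p(n)\pmod{3^a}$ for these $n$.
\end{theorem}

In Section 2 we write the moments of $M_i(m,n)$ in terms of modular forms of level $3$ and two mock modular forms. In Section 3 we prove existence and nonexistence results for congruences of such series. Sections 4, 5, and 6 contain the proofs of the theorems, and Section 7 gives examples and questions.

\section{Preliminary Identities}

We write $e(x)=e^{2\pi\mathrm{i}x}$, $q=e(\tau)$, $y=\operatorname{Im}\tau$, $\chi=\Jac{-3}{\cdot}$, and $\Theta=24q\frac{d}{dq}$. The functions $\eta$, $\Delta$, $E_k$, and $\sigma_k$ have their usual meanings. Summation variables run over positive integers unless we say otherwise. We write $F(m)$ for the coefficient of $q^{m/24}$ in a series $F$, so $\Theta$ multiplies $F(m)$ by $m$.

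We refer to weight $k-\frac12$ as \emph{index} $k$. In index $k$ we let $\mathrm{SL}_2(\Z)$ act by
\[
F|\gamma=\eta^{-1}\cdot\big((\eta F)|_k\gamma\big),
\]
and we put $W=\mat{0}{-1}{1}{0}$. The functions
\begin{align*}
\fa=1+6\sum_{u,v}\chi(v)q^{uv},\qquad \fb=\frac{\eta(\tau)^9}{\eta(3\tau)^3},\qquad \ft=\frac{\eta(3\tau)^{12}}{\eta(\tau)^{12}}
\end{align*}
have weights $1$, $3$, and $0$ on $\Gamma_1(3)$. It is classical that the ring of modular forms on $\Gamma_1(3)$ is $\C[\fa,\fb]$, that $\fa^3=\fb(1+27\ft)$ and $\Delta=\fb^4\ft$, and that
\begin{align}\label{EqLevel3}
\fa|_1W=\frac{\fa(\tau/3)}{\sqrt{-3}},\qquad
\fb|_3W=3\sqrt{-3}\,\frac{\eta(\tau)^9}{\eta(\tau/3)^3},\qquad
\ft|_0W=\frac{3^{-6}}{\ft(\tau/3)}.
\end{align}

Let $R(z,q)$ be the generating function of Dyson's rank, let $\omega=e(1/3)$, and set
\begin{align*}
P=\eta^{-1},\qquad G=q^{-1/24}R(\omega,q),\qquad S=\Theta P+12\sum_n\spt(n)q^{n-1/24}.
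\end{align*}
By Bringmann and Ono \cite[Section 3]{BO} and Bringmann \cite{Bringmann}, there are constants $c_G$ and $c_S$ such that
\begin{align}\label{EqCompletions}
\begin{split}
\widehat G&=G+c_G\sum_j\Jac{12}{j}\chi(j)\,\Gamma\!\left(\tfrac12,\tfrac{\pi j^2y}{6}\right)q^{-j^2/24},\\
\widehat S&=S+c_S\sum_j\Jac{12}{j}j\,\Gamma\!\left(-\tfrac12,\tfrac{\pi j^2y}{6}\right)q^{-j^2/24}
\end{split}
\end{align}
are harmonic Maass forms of indices $1$ and $2$. The function $\eta\widehat S$ transforms with weight $2$ on $\mathrm{SL}_2(\Z)$; see also \cite{AA}. The form $\widehat G|W$ is computed in \cite{BO}. Its holomorphic part lies in $q^{7/24}\C[[q^{1/3}]]$, and its nonholomorphic part decays and is supported on the exponents $-j^2/24$ with $j$ odd. Thus $\eta\cdot(\widehat G|W)$ has period $3$. Since $\mat1101$ and $\mat1031$ generate $\Gamma_1(3)$, the function $\eta\widehat G$ transforms with weight $1$ on $\Gamma_1(3)$.

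A \emph{basic series of index $k$} is a series $g/\eta$, where $g$ is a modular form of weight $k$ on $\Gamma_1(3)$ with rational coefficients, or a rational multiple of $G$ (if $k=1$) or of $S$ (if $k=2$). In the first case the completion is the series itself. A basic series $F$ has bounded denominators, and as $y\to\infty$,
\begin{align}\label{EqEpsilon}
\widehat F=F(-1)q^{-1/24}+O(1),\qquad \widehat F|W=\ep(F)q^{-1/24}+O(1),
\end{align}
with $\ep(F)\in\Q(\omega)$. We have $\ep(G)=0$ and $\ep(\fa/\eta)=1/\sqrt{-3}$.

Let $\cV_k$ be the set of finite sums of series $\Theta^jF$, where $j\ge0$ and $F$ is basic of index $k-2j$. We extend $\ep$ to these sums additively, with $\ep(\Theta^jF)=(-1)^j\ep(F)$. Whenever $\ep$ is used, any one representation of the series as such a sum may be fixed.

\begin{lemma}\label{LemQuasi}
If $g$ is a quasimodular form of weight $k$ on $\Gamma_1(3)$ with rational coefficients, then $g/\eta\in\cV_k$, and we may take $\ep(g/\eta)=\lim_{y\to\infty}\tau^{-k}g(-1/\tau)$.
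\end{lemma}
\begin{proof}
If $f$ is modular of weight $r$, then $\eta\,\Theta(fE_2^s/\eta)$ is a polynomial in $E_2$, with modular coefficients, whose leading term is $(2r+2s-1)fE_2^{s+1}$. Since $2r+2s-1\ne0$, the first claim follows by induction on the degree of $g$ in $E_2$. The second holds for modular $g$ by definition. It holds in general because passing from $g$ to $\eta\,\Theta(g/\eta)=\Theta g-E_2g$ changes the sign of the limit.
\end{proof}

For $r\ge0$ we define an odd, completely multiplicative function $f_r$ on $\Z$ and a rational number $L_r$ by
\[
f_r(j)=j^r,\quad L_r=\zeta(-r)\quad(r\text{ odd}),\qquad
f_r(j)=\chi(j)j^r,\quad L_r=L(-r,\chi)\quad(r\text{ even}).
\]
For $h=1,2$ we set
\begin{align*}
U_{h,r}&=\tfrac12\big(f_r(h)-f_r(3)\big)L_r+\sum_{u,v}f_r(hv-3u)q^{uv},\\
Z_r&=\tfrac12\big(1-f_r(2)\big)L_r+\sum_{n}\sum_{j\text{ odd}}(-1)^nf_r(j)q^{n(3n+j)/2}.
\end{align*}
We also need the theta quotient
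\[
J(\xi)=\frac{\xi}{1-\xi^2}\cdot\frac{(q;q)_\infty^2}{(\xi^2q,\xi^{-2}q;q)_\infty}.
\]
Its standard logarithmic expansions have the form
\begin{align}\label{EqJ}
J(e^x)=-\frac1{2x}\exp\Big(\sum_{k\text{ even}}g_kx^k\Big),\qquad
J(\omega e^x)^3=-\frac{\sqrt{-3}}{9}\,\fb\,\exp\Big(\sum_kg_k'x^k\Big).
\end{align}
Here $g_k\in\Q E_k$, and $g'_k$ is an Eisenstein series of weight $k$ on $\Gamma_1(3)$, quasimodular when $k=2$.

\begin{lemma}\label{LemUZ}
The series $U_{h,r}/\eta$ and $Z_r/\eta$ belong to $\cV_{r+1}$.
\end{lemma}
\begin{proof}
Expand $(hv-3u)^r$ by the binomial theorem, and note that $\chi(hv-3u)=\chi(h)\chi(v)$. The pure powers of $u$ and $v$, together with the constant term, give Eisenstein series of weight $r+1$. A monomial whose smaller exponent is $s\ge1$ gives the $s$th derivative of an Eisenstein series of weight $r+1-2s$. So Lemma \ref{LemQuasi} applies to $U_{h,r}$.

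Next put $\cR(\xi)=q^{-1/24}\xi R(\xi^2,q)/(1-\xi^2)$. The Lambert series for the rank, and the rank-crank PDE of Atkin and Garvan \cite{AG}, read
\begin{align*}
\eta\cR(\xi)=\frac{\xi}{1-\xi^2}+\sum_n\sum_{j\text{ odd}}(-1)^n(\xi^j-\xi^{-j})q^{n(3n+j)/2},\qquad
\Big(\Theta+\Big(\xi\frac{d}{d\xi}\Big)^2\Big)\cR=\frac{8J^3}{\eta}.
\end{align*}
For odd $r$ the coefficient of $x^r/r!$ in $\eta\cR(e^x)$ is $2Z_r$. For even $r$ the coefficient of $x^r/r!$ in $\eta\cR(\omega e^x)$ is $\sqrt{-3}Z_r$. Hence \eqref{EqJ} and Lemma \ref{LemQuasi} give $Z_{r+2}/\eta+\Theta(Z_r/\eta)\in\cV_{r+3}$, and it remains to treat $r=0$ and $r=1$. We have $Z_0/\eta=G/3$. Andrews' generating function \cite[Theorem 4]{Andrews} states that
\begin{align}\label{EqAndrews}
(q;q)_\infty\sum_n\spt(n)q^n=\sum_n\sigma_1(n)q^n+Z_1-\tfrac1{24},
\end{align}
and so $Z_1/\eta=S/12-\Theta P/8$.
\end{proof}

From now on we attach to $i=1,2,3,4$ the parameters $(h,\rho)=(2,1)$, $(2,-2)$, $(1,1)$, $(1,-2)$ respectively. We define $K_h(x)$ and $K_{h,r}$ by
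\begin{align*}
K_h(x)=\frac{e^x}{1-e^{3x}}+\sum_n\sum_{3\nmid j}\chi(j-hn)e^{\chi(j)jx}q^{n(hn+j)/3}
=-\frac1{3x}+\sum_{r\ge0}K_{h,r}\frac{x^r}{r!}.
\end{align*}

\begin{lemma}\label{LemMoments}
We have $K_{1,r}=U_{1,r}$, $K_{2,r}=U_{2,r}+Z_r$, and
\begin{align}\label{EqMain}
(q;q)_\infty PP_i(e^w,q)=\frac{e^{-\rho w/3}K_h(w/3)-e^{\rho w/3}K_h(-w/3)}{2\sinh w}-\frac{J(e^{w/2})}{2\sinh(w/2)}.
\end{align}
For $r\ge-1$, the coefficients of $x^r$ in $K_h(x)/\eta$ and $J(e^x)/\eta$ belong to $\cV_{r+1}$. Consequently the coefficient of each power of $w$ in $q^{-1/24}PP_i(e^w,q)$ belongs to $\sum_{k\ge0}\cV_k$.
\end{lemma}
\begin{proof}
The constant term of $K_{h,r}$ is the Hurwitz zeta value $3^r\zeta(-r,\frac13)=\frac12(1-f_r(3))L_r$, which agrees with the first two identities. The other terms are $\sum_{n,j}\chi(j)\chi(j-hn)f_r(j)q^{n(hn+j)/3}$. With $s=hn+j$ we have
\[
\chi(j)\chi(j-hn)=\chi(s^2-n^2)=\mathbf 1_{3\mid n}-\mathbf 1_{3\mid s},
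\]
so these terms add up to
\[
\sum_{v>3hu}f_r(v-3hu)q^{uv}-\sum_{3u>hv}f_r(3u-hv)q^{uv}.
\]
Similarly, with $s=3n+j$ we have $(-1)^n\mathbf 1_{2\nmid j}=\mathbf 1_{2\mid n}-\mathbf 1_{2\mid s}$, so the nonconstant part of $Z_r$ is
\[
\sum_{v>6u}f_r(v-6u)q^{uv}-\sum_{2v>3u}f_r(2v-3u)q^{uv}.
\]
Since $f_r$ is odd, the first two identities follow.

In \cite[Section 1]{JS} it is deduced from Bailey's Lemma that
\begin{align}\label{EqBailey}
(q;q)_\infty PP_i(e^w,q)=\sum_n\frac{\alpha^i_nq^n}{(1-e^wq^n)(1-e^{-w}q^n)}-\frac1{4\sinh^2(w/2)}-\frac{J(e^{w/2})}{2\sinh(w/2)}.
\end{align}
The four sequences listed there can be written as
\[
\alpha_n^i=\sum_{\epsilon=\pm1}\chi(1-\epsilon hn)q^{n(hn+\epsilon\rho)/3}.
\]
The sum in \eqref{EqBailey} is $\sum_{n,k}\phi(k)\alpha^i_nq^{nk}$ with $\phi(k)=\sinh(kw)/\sinh w$. Put $j=3k+\epsilon\rho$, so that $\epsilon=\chi(j)$. The one positive $j$ prime to $3$ that is not obtained in this way corresponds to $k=0$. As $\phi$ is odd, the sum equals
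\[
\sum_n\sum_{3\nmid j}\chi(j-hn)\,\phi\Big(\frac{\chi(j)j-\rho}3\Big)q^{n(hn+j)/3}.
\]
This is the first fraction in \eqref{EqMain} without its $q^0$ term. That term is $-1/(4\sinh^2(w/2))$ for both values of $\rho$, which proves \eqref{EqMain}. The remaining claims follow from \eqref{EqJ} and Lemmas \ref{LemQuasi} and \ref{LemUZ}.
\end{proof}

Let $K^+_{h,r}$ be $K_{h,r}$ without its constant term. At $w=0$ the computation above gives
\begin{align}\label{EqZeroth}
(q;q)_\infty PP_i(1,q)=\sum_n\sigma_1(n)q^n+\tfrac13\big(K^+_{h,1}-\rho K^+_{h,0}\big).
\end{align}
The nonconstant part of $U_{h,1}$ is $(h-3)\sum\sigma_1(n)q^n$, and $\sum\sigma_1(n)q^n=(q;q)_\infty\sum np(n)q^n$. With \eqref{EqAndrews} we obtain
\begin{align}\label{EqRelations}
2pp_1(n)+pp_2(n)=\spt(n)+np(n),\qquad 2pp_3(n)+pp_4(n)=np(n).
\end{align}

\section{Preliminary Congruences}

We fix a prime $\ell$ and an integer $a\ge1$, and let $\cO$ be the ring of algebraic numbers integral over $\Z_{(\ell)}$. In Lemmas \ref{LemHecke} through \ref{LemNegligible} the prime $\ell$ is odd.

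For a prime $Q\nmid6\ell$, the Hecke operator $T_k=T_k(Q^2)$ of index $k$ is given by
\begin{align}\label{EqHecke}
(F|T_k)(m)=F(Q^2m)+\Jac{-12m}{Q}\chi(Q)^kQ^{k-2}F(m)+Q^{2k-3}F(m/Q^2);
\end{align}
see \cite[Section 3]{AAD}. Writing the middle term with a Gauss sum, we see that $F|T_k$ is an $\cO$-linear combination of functions $F((u\tau+v)/u')$ with $u,u',v\in\Z$ and $uu'=Q^2$. In this form $T_k$ also acts on nonholomorphic functions. It preserves the condition that $\eta F$ transforms with weight $k$ on $\Gamma_1(3)$.

We write $F^\infty$ and $F^0$ for the principal parts of $F$ and $F|W$. For the completion of a basic series these are the polar terms in \eqref{EqEpsilon}. Let $\cM_k$ be the set of $F$ such that $\eta F$ is weakly holomorphic of weight $k$ on $\Gamma_1(3)$, the coefficients of $F$ are in $\Z_{(\ell)}$, and those of $F^0$ are in $\cO$. Let $X_k$ consist of the $F\in\cM_k$ with $F^\infty\equiv0\pmod{\ell^a}$ and, if $\ell\ne3$, also $F^0\equiv0\pmod{\ell^a}$.

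\begin{lemma}\label{LemHecke}
The operator $T_k$ preserves $\cM_k$ and $X_k$. If $F$ is basic of index $k$, with integer coefficients and $\ep(F)\in\cO$, then $F|(T_k-\lambda)\in\cM_k$ for some $\lambda\in\Z_{(\ell)}$. Both principal parts of $F|(T_k-\lambda)$ are supported on $m\in\{-1,-Q^2\}$.
\end{lemma}
\begin{proof}
Write $\mat{u}{v}{0}{u'}W=\gamma\mat{u_1}{v_1}{0}{u_1'}$ with $\gamma\in\mathrm{SL}_2(\Z)$. The lower left entry of $\gamma$ divides $Q^2$, so $\gamma\in\pm\Gamma_1(3)W\mat1j01$ for some $j$. Thus $W$ takes $F((u\tau+v)/u')$ to $(F|W)((u_1\tau+v_1)/u_1'+j)$, multiplied by a root of unity and a power of $\sqrt Q$. It follows that the coefficient at $m$ of $(F|T_k)^0$ is an $\cO$-linear combination of the coefficients of $F^0$ at $Q^2m$, $m$, and $m/Q^2$. The same is true at $\infty$ by \eqref{EqHecke}. This proves the first claim, and the argument applies equally to completions.

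By \eqref{EqHecke}, the nonholomorphic parts in \eqref{EqCompletions} are eigenfunctions of $T_1$ and $T_2$, with eigenvalues $\Jac{12}Q\chi(Q)(1+Q^{-1})$ and $\Jac{12}Q(1+Q)$. As in Ono's work on $\spt(n)$ \cite{Ono2}, we take $\lambda$ to be this eigenvalue, or $0$ if $\widehat F=F$. Then $F|(T_k-\lambda)=\widehat F|(T_k-\lambda)$ is weakly holomorphic. The claims about its principal parts follow from the first paragraph, because only integers $m$ occur in its two expansions.
\end{proof}

\begin{lemma}\label{LemFinite}
The set $\overline X_k$ of reductions modulo $\ell^a$ of the series in $X_k$ is finite.
\end{lemma}
\begin{proof}
Write $k=r+3s$ with $0\le r\le2$. Each $F\in X_k$ is a finite sum $\sum_{j\in\Z}x_j\fa^r\fb^s\ft^j/\eta$. The $j$th basis element has integer coefficients and leading term $q^{j-1/24}$. Hence every $x_j$ lies in $\Z_{(\ell)}$, and $x_j\equiv0\pmod{\ell^a}$ for $j\le0$. By \eqref{EqLevel3}, $W$ takes the $j$th basis element into
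\[
c_j\,q^{(s-j)/3-1/24}\big(1+q^{1/3}\Z[[q^{1/3}]]\big),\qquad c_j=\pm3^{-6j}(\sqrt{-3})^{3s-r}.
\]
By descending induction on $j$, for all $j\ge s$ we have $c_jx_j\in\ell^a\cO$ if $\ell\ne3$, and $c_jx_j\in\cO$ if $\ell=3$. In either case $x_j\equiv0\pmod{\ell^a}$ once $j$ exceeds a bound depending only on $k$ and $a$.
\end{proof}

Serre \cite[\S2.1]{Serre} proved that $E_2$ is an $\ell$-adic modular form of weight $2$. So there are a positive multiple $k_0$ of $(\ell-1)\ell^a$ and a level one modular form $\widetilde E$ of weight $k_0+2$, with rational coefficients, such that $\widetilde E\equiv E_2\pmod{\ell^a}$. We also recall that $E_j\equiv1\pmod{\ell^a}$ when $\varphi(\ell^a)\mid j$. For $F\in\cM_k$ we put
\[
DF=\big(\Theta F-(2k-1)E_2F\big)E_{k_0}+(2k-1)\widetilde EF.
\]
The expression in parentheses is $24$ times the Serre derivative, which commutes with the action of $\mathrm{SL}_2(\Z)$. Therefore
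\begin{align}\label{EqD}
DF\in\cM_{k+k_0+2},\qquad DF\equiv\Theta F,\qquad (DF)^0\equiv\Theta F^0\pmod{\ell^a}.
\end{align}

The periodicity argument in the next lemma was used for $p(n)$ by Yang \cite{Yang}.

\begin{lemma}\label{LemPeriod}
Let $H$ be a series with coefficients in $\Z/\ell^a\Z$, and fix $k$. Suppose that for every prime $Q\nmid6\ell$ there is a $\lambda\in\Z_{(\ell)}$ with $H|(T_k(Q^2)-\lambda)\in\overline X_k$. Then there is a $\mu\ge2$ such that $H(24n-1)=0$ for all $n\in\cN(\mu,\ell)$.
\end{lemma}
\begin{proof}
The module $Y=\overline X_k+\Z H$ is finite and is preserved by every $T_k(Q^2)$. Put $\mu=2\cdot(|Y|^2)!$. Fix $Q$, and define $H_{-1}=0$, $H_0=H$, and $H_{j+1}=H_j|T_k-Q^{2k-3}H_{j-1}$. The step from $(H_{j-1},H_j)$ to $(H_j,H_{j+1})$ is given by a permutation of $Y^2$. Hence $H_j=0$ whenever $2j+1\equiv-1\pmod\mu$.

It remains to show that $H_j(m)=H(Q^{2j}m)$ when $j\ge0$ and $Q\,\|\,m$. We prove this for all series $H$ at once. For $j\le1$ it follows from \eqref{EqHecke}. For $j\ge1$, the induction hypothesis applied to $H|T_k$ and to $H$ gives
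\[
H_{j+1}(m)=(H|T_k)(Q^{2j}m)-Q^{2k-3}H(Q^{2j-2}m)=H(Q^{2j+2}m).\qedhere
\]
\end{proof}

We call a sequence $x(n)$ in $\Q_\ell$ \emph{negligible} if for every $a\ge1$ there is a $\mu\ge2$ such that $x(n)\in\ell^a\Z_\ell$ for all $n\in\cN(\mu,\ell)$. Since $\mu$ may be replaced by any multiple, the negligible sequences form a vector space over $\Q$.

\begin{lemma}\label{LemNegligible}
Let $F\in\cV_k$.
\begin{enumerate}
\item[(i)] If $\ell\ge5$, then the sequence equal to $F(24n-1)$ when $\Jac{1-24n}\ell\ne1$, and to $0$ otherwise, is negligible.
\item[(ii)] If $\ell=3$ and $\delta$ is as in \eqref{EqKappa}, then $F(24n-1)-F(-1)\delta^kp(n)$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $(F,k)$ by $(\Theta F,k+2)$ multiplies each sequence by $24n-1=-\delta^2$. So we may assume that $F$ is basic, with integer coefficients and $\ep(F)\in\cO$. Fix $a$. For each $Q$ let $F'=F|(T_k-\lambda)\in\cM_k$ be as in Lemma \ref{LemHecke}. All congruences between series below are modulo $\ell^a$.

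(i) Put $s=\varphi(\ell^a)/2$. Since $s\ge a$, we have $(-m)^s\equiv\Jac{-m}\ell\pmod{\ell^a}$ for all integers $m$. Thus, modulo $\ell^a$, the operator $\Pi=1-\frac12\big((-\Theta)^s+\Theta^{2s}\big)$ deletes the terms with $\Jac{-m}\ell=1$ and keeps the others. In particular it commutes with $T_k$. With $j=s(k_0+2)$ and $K=k+2j$, we obtain from \eqref{EqD}
\[
(\Pi F)|(T_k-\lambda)\equiv\Pi F'\equiv E_j^2F'-\tfrac12E_j(-D)^sF'-\tfrac12D^{2s}F'\in\cM_K.
\]
The principal parts of the last form are congruent to $\Pi(F')^\infty$ and $\Pi(F')^0$. These vanish modulo $\ell^a$, since $\Pi$ deletes $m=-1$ and $m=-Q^2$. So this form lies in $X_K$. Now $K$ is independent of $Q$, and $T_K\equiv T_k$ because $\varphi(\ell^a)\mid K-k$. We conclude by applying Lemma \ref{LemPeriod} to $\Pi F$.

(ii) Choose $s\ge0$ with $2s\equiv k\pmod{3^a}$, and put $H=F-F(-1)(-\Theta)^sP$. Then $H^\infty=0$. As $\delta\equiv1\pmod3$, we have
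\[
H(24n-1)\equiv F(24n-1)-F(-1)\delta^kp(n)\pmod{3^a}.
\]
Since $\chi(Q)Q\equiv1\pmod3$, the operator $T_k$ modulo $3^a$ depends only on $k$ modulo $3^a$. Also \eqref{EqHecke} gives $(\Theta^sP)|T_{2s}=Q^{2s}\Theta^s(P|T_0)$. With $P'=P|(Q^{2s}T_0-\lambda)\in\cM_0$, we therefore have
\[
H|(T_k-\lambda)\equiv F'-F(-1)(-D)^sP'.
\]
The two terms on the right have indices $k$ and $s(k_0+2)$, which are congruent modulo $3^a$. Let $K$ be the larger. The form $\fb^{3^{a-1}}$ has weight $3^a$, is congruent to $1$, and is integral at both cusps by \eqref{EqLevel3}. Multiplying one term by a power of it, we find that $H|(T_K-\lambda)$ is congruent to an element of $\cM_K$. This element lies in $X_K$ because $H^\infty=0$. Now apply Lemma \ref{LemPeriod}.
\end{proof}

For nonexistence we adapt Radu's method \cite{Radu1, Radu2} to sums of mock modular forms of different weights. We use the $q$-expansion principle of Deligne and Rapoport \cite[VII, Corollaire 3.12]{DR} (see also \cite[Section 5]{Radu1}) in the following form. Suppose $f$ is a holomorphic modular form of integer weight on $\Gamma(N_0)$ with coefficients in $\ell^a\Z_{(\ell)}$, and $\gamma\in\Gamma_0(\ell^{v_\ell(N_0)})$. Then the image of $f$ under the slash action of $\gamma$ has coefficients in $\ell^a\cO$.

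\begin{lemma}\label{LemObstruction}
Let $\ell\ne3$ be prime and let $F_k\in\cV_k$ for $0\le k\le K$. Suppose that $\sum_kF_k(24n-1)\in\ell^a\Z_{(\ell)}$ on a progression, and that the progression has a member $B$ with $1-24B=\delta_0^2$ for some $\delta_0\in\Z_\ell^\times$. Then there is an integer $d$ prime to $\ell$ such that
\[
2\sum_{k\text{ odd}}\ep(F_k)d^k\in\ell^a\cO.
\]
\end{lemma}
\begin{proof}
We show that $\sum_k\ep(F_k)d^k\in\ell^a\cO$ for all integers $d$ that are $\ell$-adically close enough to $\pm\delta_0$. The lemma follows on comparing $d$ and $-d$.

Let $A_0$ be the part of the modulus of the progression that is prime to $\ell$. Choose a prime $Q_0\nmid6\ell A_0$ and put $A=A_0Q_0$. Let $t$ be a large power of $\ell$. We pass to a subprogression $n\equiv B'\pmod{tA}$ with $B'\equiv B\pmod{tA_0}$ and $\Jac{1-24B'}{Q_0}=-1$, and we put $m_0=24B'-1$. On this subprogression $\Theta$ acts modulo $t$ as the integer $24B-1=-\delta_0^2$. Since denominators are bounded and $\ep(\Theta^jF)d^{k+2j}=(-d^2)^j\ep(F)d^k$, we may replace $\Theta$ by this integer. Thus we may assume that each $F_k$ is a sum of basic series of index $k$.

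The part of $F_k$ supported on the subprogression is
\[
F_k^*(\tau)=\frac1{tA}\sum_{x\in(tA)^{-1}\Z/\Z}e(-xm_0/24)\,\widehat F_k(\tau+x),
\]
because the condition at $Q_0$ removes the nonholomorphic terms in \eqref{EqCompletions}. Each $\eta(\tau)/\eta(\tau+x)$ is a modular function on a congruence subgroup. So $\eta F_k^*$ is weakly holomorphic of weight $k$ on a congruence subgroup.

To equalize the weights we use, for $j$ prime to $\ell$, the weight $1$ Eisenstein series
\[
\Lambda_j=t\Big\{\frac jt\Big\}-\frac t2-t\sum_{u,v}\big(\mathbf 1_{v\equiv j\ (t)}-\mathbf 1_{v\equiv-j\ (t)}\big)q^{uv}
=-\frac{2t}{\varphi(t)}\sum_{\psi}\overline\psi(j)\Big(\frac{L(0,\psi)}2+\sum_{u,v}\psi(v)q^{uv}\Big).
\]
Here $\psi$ runs over the odd characters modulo $t$, and the form indexed by $\psi$ has character $\psi$ on $\Gamma_0(t)$. Thus $\Lambda_1\equiv1\pmod{t/2}$, and for $\gamma=\mat uvcd\in\Gamma_0(t)$ the form $\Lambda_1|_1\gamma=\Lambda_u$ has constant term congruent to $d^{-1}$ modulo $t/2$. For suitable $L$ and $N_0$,
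\[
f=\Delta^L\eta\sum_kF_k^*\Lambda_1^{K-k}
\]
is a holomorphic modular form of weight $K+12L$ on $\Gamma(N_0)$. As $t$ is large, its coefficients lie in $\ell^a\Z_{(\ell)}$.

Let $c$ be an even power of $\ell$ divisible by $t^6\ell^{v_\ell(N_0)}$. Let $d\equiv\pm\delta_0\pmod c$, and choose $\gamma=\mat uvcd\in\mathrm{SL}_2(\Z)$. We claim that as $\tau\to\mathrm{i}\infty$,
\begin{align}\label{EqLeading}
F_k^*|\gamma=\big(\ep(F_k)/A+o(1)\big)q^{-1/24}.
\end{align}
If $x\notin t^{-1}\Z$, then the cusp $u/c+x$ has denominator at least $2c$. By \eqref{EqEpsilon} such an $x$ contributes $O(|q|^{-1/96})$. We represent the other $t$ classes by multiples $x$ of $24/t$ if $\ell\ge5$, and by multiples of $3/t$ if $\ell=2$. Then $cx$ and $cx^2$ lie in $24\Z$, and
\[
\gamma\tau+x=\gamma_x(\tau+d^2x),\qquad
\gamma_x=\begin{pmatrix}u+cx&v-vcdx-cd^2x^2\\c&d-cd^2x\end{pmatrix}\equiv\gamma\pmod{24}.
\]
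For $c>0$ the multiplier of $\eta$ is $\Jac dc$ or $\Jac cd$ times a root of unity depending only on the matrix modulo $24$; see \cite[Section 3]{AAD}. Since $c$ is a square, it takes the same value at $\gamma$ and $\gamma_x$. Therefore $\gamma$ takes the function $\widehat F_k(\tau+x)$ to $(\widehat F_k|\gamma_x)(\tau+d^2x)$. As $c\equiv1\pmod3$, we have $\gamma_x\in\Gamma_1(3)W\mat1j01$ for some $j$, so this function is
\[
\ep(F_k)\,e(-d^2x/24)\,q^{-1/24}+O(1).
\]
Finally $m_0+d^2$ is divisible by $t$, and by $8t$ if $\ell=2$, so that $e(-x(m_0+d^2)/24)=1$. This proves \eqref{EqLeading}.

By \eqref{EqLeading}, the coefficient of $q^L$ in $f|_{K+12L}\gamma$ is congruent to $A^{-1}\sum_k\ep(F_k)d^{k-K}$ modulo $\ell^a\cO$. The $q$-expansion principle shows that this coefficient lies in $\ell^a\cO$.
\end{proof}

\section{Proof of Theorem \ref{ThmThree}}

Let $\Phi(x)$ be $K_h(x)$ or $J(e^x)$, and let $\Phi_0(x)$ be its $q^0$ term. By Lemmas \ref{LemMoments} and \ref{LemNegligible}(ii), the coefficient of $q^n$ in $\Phi(x)/(q;q)_\infty$ differs from $\delta\,\Phi_0(\delta x)p(n)$ by a Laurent series in $x$, each of whose coefficients is a negligible sequence. The two functions $\Phi_0(x)$ are
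\[
-\frac{e^{-x/2}}{2\sinh(3x/2)}\qquad\text{and}\qquad-\frac1{2\sinh x}.
\]
We substitute these in \eqref{EqMain}. We find that the coefficient of each power of $w$ in $\sum_{m\in\Z}M_i(m,n)e^{mw}-\Omega\,p(n)$ is negligible, where
\begin{align*}
\Omega=\delta\,\frac{\cosh(w/2)-\cosh\big((\delta+2\rho)w/6\big)}{2\sinh(w)\sinh(\delta w/2)}
=-\delta\,\frac{\sinh(\kappa w/2)\sinh(\kappa'w/2)}{\sinh(w)\sinh(\delta w/2)}.
\end{align*}
The second equality uses $(\delta+2\rho)/6=(\kappa+\kappa')/2$.

With $z=e^w$ we have $2\sinh(xw/2)=z^{-x/2}(z-1)[x]$, so $\Omega$ is the factor multiplying $p(n)$ in the theorem. It lies in $\Z_3[[z-1]]$, because $[x]$ is a unit when $x$ is a unit. The coefficient of $(z-1)^j$ in a power series is a fixed rational combination of its coefficients of $w^0,\dots,w^j$. Hence the coefficient of each power of $z-1$ in the difference of the two sides is negligible. Since $z-1$ is nilpotent modulo $(3^a,z^{3^b}-1)$, only finitely many of these coefficients matter, and the theorem follows.\qed

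\section{Proof of Theorem \ref{ThmCrank}}

We use Radu's theorem \cite{Radu1} that, for $\ell=2$ and for $\ell=3$, every progression contains an $n$ with $\ell\nmid p(n)$. We also note that every progression has a subprogression inside $\cN(\mu,N)$. Indeed, we may take a prime $Q$ dividing neither $6N$ nor the modulus, and impose $24n-1\equiv Q^{\mu-1}\pmod{Q^\mu}$.

By Lemma \ref{LemMoments} and \eqref{EqJ}, the terms of odd index in $q^{-1/24}PP_i(e^w,q)$ come from the $K_{h,r}$ with $r$ even. They add up to
\begin{align}\label{EqOdd}
-\frac{\sinh(\rho w/3)}{\sinh w}\Big(\frac{K_{h,0}}{\eta}+\frac{K_{h,2}}{\eta}\cdot\frac{w^2}{18}+O(w^4)\Big).
\end{align}
Put $\ep_r=\ep(K_{h,r}/\eta)$. Since $K_{1,0}=\fa/6$ and $K_{2,0}=\eta G/3-\fa/6$, we have $\ep_0=\pm1/(6\sqrt{-3})$.

\subsection*{The case $\ell\ge5$}
By Lemmas \ref{LemMoments} and \ref{LemNegligible}(i), each moment $\sum_{m\in\Z}m^rM_i(m,n)$, restricted to admissible $n$, is negligible. As in Section 4, there is then a $\mu$ such that $\sum_{m\in\Z}M_i(m,n)z^m\equiv0\pmod{\ell^a,z^{\ell^b}-1}$ for all admissible $n\in\cN(\mu,\ell)$. This proves (ii).

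If \eqref{EqCrank} holds on a progression, then $\ell^a\mid pp_i(n)$ there. Suppose a member $B$ is not admissible. Then $1-24B$ is a square in $\Z_\ell^\times$, so Lemma \ref{LemObstruction} and \eqref{EqOdd} give
\begin{align}\label{EqRho}
\frac{2\rho\ep_0}{3}=\pm\frac{\rho}{9\sqrt{-3}}\in\ell^a\cO.
\end{align}
This is impossible, as $\rho\in\{1,-2\}$. So (i) holds.

\subsection*{The case $\ell=3$}
We first claim that $[x]\equiv0\pmod{3^a,z^{3^b}-1}$ if and only if $3^{a+b}\mid x$. By continuity we may assume that $x$ is a positive integer, so $[x]=1+z+\dots+z^{x-1}$. Reduce this modulo $z^{3^b}-1$. If $3^b\nmid x$, then two coefficients differ by $1$. Otherwise all coefficients equal $x/3^b$. The claim follows.

At least one of $[\kappa]$ and $[\kappa']$ is a unit. Hence $\Omega\equiv0\pmod{3^a,z^{3^b}-1}$ if and only if $3^{a+b}$ divides $\kappa$ or $\kappa'$. The isometry in \eqref{EqKappa} takes $\kappa=0,-1,1$ to $n=0,-1,-2$, so this happens exactly when $n$ is admissible. Theorem \ref{ThmThree} now gives (ii).

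If a progression has a member that is not admissible, then it has a subprogression inside $\cN(\mu,3)$ with no admissible member. By Radu's theorem this contains an $n$ with $3\nmid p(n)$. Theorem \ref{ThmThree} shows that \eqref{EqCrank} fails for this $n$, which proves (i).

\subsection*{The case $\ell=2$}
Andrews, Garvan, and Liang \cite{AGL}, correcting a result of Folsom and Ono, proved that $\spt(n)$ is odd exactly when $24n-1=Q^{4s+1}u^2$ for a prime $Q\equiv23\pmod{24}$ not dividing $u$. So $\spt(n)$ is even on $\cN(4,2)$, and \eqref{EqRelations} gives
\begin{align}\label{EqParity}
pp_2(n)\equiv pp_4(n)\equiv np(n)\pmod2\qquad\text{for }n\in\cN(4,2).
\end{align}
The symmetry $M_i(m,n)=M_i(-m,n)$ shows that $M_i(1,2,n)=2M_i(1,4,n)$ is always even. Thus (ii) holds with $\mu=4$.

Now suppose that \eqref{EqCrank} holds on a progression. Every $1-24B$ is a square in $\Z_2^\times$, so \eqref{EqRho} holds. This forces $a=1$ and $\rho=-2$, so $i$ is even. If the progression had an odd member, it would have a subprogression of odd integers inside $\cN(4,2)$, and \eqref{EqParity} would contradict Radu's theorem.

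It remains to exclude $b\ge2$. In that case $M_i(1,4,n)$ is even on the progression, and so
\[
\sum_{m\in\Z}m^2M_i(m,n)\equiv2M_i(1,4,n)\equiv0\pmod4.
\]
By \eqref{EqOdd}, the terms of odd index in the generating function of this moment are $\frac2{81}(3K_{h,2}-5K_{h,0})/\eta$. Lemma \ref{LemObstruction}, applied modulo $4$, gives an odd $d$ with
\begin{align}\label{EqSecond}
3\ep_2d^3-5\ep_0d\in\cO.
\end{align}
We have the classical expansions $\fb=1-9\sum\chi(v)v^2q^{uv}$ and $\fb\ft=\sum\chi(v)u^2q^{uv}$. These, and the rank-crank PDE at $\xi=\omega$, give
\[
U_{h,2}=\chi(h)\Big(9\fb\ft-\frac{h^2\fb}9-\frac{h\,\Theta\fa}{24}\Big),\qquad
\frac{Z_2}\eta=-\frac{\Theta G}3-\frac{8\fb}{9\eta}.
\]
By \eqref{EqLevel3} and Lemma \ref{LemQuasi}, only the term $9\fb\ft$ contributes to $\ep_2$, and $\ep_2=\pm\sqrt{-3}/27\in\cO$. But $\ep_0\notin\cO$, which contradicts \eqref{EqSecond}.\qed

\section{Proof of Theorems \ref{ThmModuli} and \ref{ThmProgressions}}

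We apply Theorem \ref{ThmCrank} with $b=0$ to each $\ell^a\,\|\,N$, and take a common multiple of the resulting values of $\mu$. This gives parts (i) and (ii) of Theorem \ref{ThmProgressions}. Admissibility for $N$ depends only on $n$ modulo $N$. So a progression with an admissible member has a subprogression of admissible integers, and that has a further subprogression inside $\cN(\mu,N)$. This completes the proof of Theorem \ref{ThmProgressions}.

The condition at a prime $\ell\ge5$ holds when $24n\equiv1\pmod\ell$, and the condition at $3$ holds when $3^a\mid n$. The condition at $2$ can be met exactly when $i$ is even and $a=1$. Theorem \ref{ThmModuli} now follows from the Chinese Remainder Theorem.\qed

\section{Remarks}

Small cases can be made explicit. By \eqref{EqRelations} and the parity of $\spt(n)$, we have $pp_4(2n)\equiv pp_2(50n+4)\equiv0\pmod2$. We also have
\[
pp_i(1875n+99)\equiv0\pmod3\qquad\text{for }i=1,2,3,4.
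\]
Indeed, each member $n$ of this progression satisfies $3\mid n$ and $5^3\,\|\,24n-1$. The case $i=1$ is in \cite{JS}. Garvan's Hecke congruence modulo $72$ \cite{Garvan} gives $3\mid\spt(n)$ when $5^3\,\|\,24n-1$, so \eqref{EqRelations} gives the case $i=2$. By \eqref{EqZeroth} and the convolution formula for $\sigma_1$,
\begin{align*}
(q;q)_\infty\sum_n\big(pp_3(n)-n(n+1)p(n)\big)q^n
&=-\sum_n\sum_{d\mid n}\frac{5d^3+4\chi(d)+(6n+9)d}{12}\,q^n\\
&\equiv\sum_nn\sigma_1(n)q^n\equiv\Delta\pmod3.
\end{align*}
The form $\Delta/\eta=\eta^{23}$ spans its space of cusp forms, so it is an eigenform of $T_{12}(25)$. Its coefficient at $m=575$ is $2$ modulo $3$, so the eigenvalue is congruent to $2+5^{10}\equiv0$. Hence its coefficients with $5^3\,\|\,m$ are divisible by $3$. This gives the case $i=3$, and \eqref{EqRelations} gives the case $i=4$.

Theorem \ref{ThmProgressions} decides which progressions contain a congruence, but it does not list the maximal progressions on which one holds. Our value of $\mu$ comes from a counting argument and is very large. It would be interesting to find the least $\mu$, especially when $N$ is a power of $3$. One could also ask for a version of Theorem \ref{ThmCrank} in which the crank is taken modulo an integer that is not a power of $\ell$.

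\end{document}
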